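\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pl}{\partial}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Topology and the asymptotic behavior of damped acoustic and Maxwell systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large time behavior of acoustic and electromagnetic waves in $\R^d$ when the damping acts on a periodic set satisfying the geometric control condition. Unlike for the scalar damped wave equation, the answer depends on the topology of this set. Localized data converge to equilibrium at the exact rate $t^{-r/4}$, where $r$ is the least rank of an unbounded component of the conductor, or of the frictionless region. We give a necessary and sufficient condition for the diffusion phenomenon, that is, for Darcy's law or the eddy current equation to describe the solution. For differential forms of any degree we obtain two-sided decay bounds and a cohomological dichotomy between diffusion and propagation. In higher degree the decay can be slower than any given power.

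\medskip
\noindent
AMS SUBJECT CLASSIFICATION: 35B40, 35L40, 35Q61, 47D06, 58J50
\end{abstract}

\section{Introduction}
This paper concerns the damped wave system
\begin{equation}\label{system}
\pl_tE+a(x)E=D^*H,\qquad \pl_tH=-DE\qquad\text{in }(0,\infty)\times\R^d .
\end{equation}
Here $d\geq2$ and $0\leq k\leq d-1$. The unknown $E$ is a $k$-form, $H$ is a $(k+1)$-form, $D$ is the exterior derivative and $D^*$ is its adjoint. For $k=0$, with $E=\pl_tu$ and $H=-Du$, this is the scalar equation $(\pl_t^2-\Delta+a\pl_t)u=0$. For $k=1$ it is Maxwell's system with conductivity $a$. For $k=d-1$ it is the linearized Euler system with friction,
$$\pl_tv+av=-\nabla p,\qquad \pl_tp=-\mathrm{div}\,v .$$
Throughout, $\Omega\subset\R^d$ is a $\Z^d$-periodic open set with smooth boundary, $G=\R^d\setminus\overline\Omega$, and $a$ is a periodic measurable function with $c1_\Omega\leq a\leq C1_\Omega$ for some $c>0$. We always assume the following.

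\medskip\noindent
{\bf Geometric control condition}: every straight line meets $\Omega$.
\medskip

Let $T(t)$ be the propagator of (\ref{system}) on $L^2$, and write $U(t)=(E(t),H(t))=T(t)U_0$. The stationary solutions form the space
$$K=N\times\ker D^*,\qquad N=\{E\in L^2:\ DE=0,\ E=0\text{ on }\Omega\}.$$
Let $P$ and $P_N$ be the orthogonal projections onto $K$ and $N$. With $Q=[0,1]^d$, we measure the decay of localized data by
$$m(t)=\sup\{\|T(t)U_0-PU_0\|:\ \supp\, U_0\subset Q,\ \|U_0\|\leq1\}.$$

If $a\equiv1$, then $m(t)\asymp t^{-d/4}$, and the solution is approximated by dropping $\pl_tE$ from (\ref{system}). In the scalar case the same picture survives for periodic damping under geometric control \cite{Jo-Ro}. A heuristic argument suggests that it may fail for $k\geq1$. Take $k=1$, and suppose that one component of $\Omega$ is an infinite wire. A potential which is constant on each component gives a stationary field. If we modulate the potential along the wire with a small wave number $\zeta$, it drives a current of size $|\zeta|$, so it relaxes at the rate $|\zeta|^2$. No smallness of the transversal wave number is needed. Hence the solution should decay like that of a heat equation in one variable.

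To state the result, we attach to a component $X$ of $\Omega$ or $G$ the lattice $\Lambda(X)=\{n\in\Z^d: X+n=X\}$. Its rank is called the rank of $X$, and it is zero exactly when $X$ is bounded. For $k=1$, let $r$ be the least rank of an unbounded component of $\Omega$. For $k=d-1$, let $r$ be the least rank of an unbounded component of $G$. We put $r=d$ if there is no such component. Let $\Pi$ be the orthogonal projection onto closed $k$-forms, and let $M=\Pi a\Pi$.

\begin{theorem}\label{main}
Let $k=1$ or $k=d-1$. Then $m(t)\asymp t^{-r/4}$ for $t\geq1$. If $r<d$, then
$$\|E(t)-e^{-tM}\Pi E_0\|+\|H(t)-H_\infty\|=o(t^{-r/4})\|U_0\|$$
uniformly for data supported in $Q$, where $H_\infty$ is the projection of $H_0$ onto $\ker D^*$.
\end{theorem}

\begin{remark}
All values $r=1,2,3$ occur for both systems in $\R^3$, see Section \ref{sec:app}. For $r<d$ the leading term solves $\pl_t\Delta V+\mathrm{div}(a\nabla V)=0$ with $E=-\nabla V$ in the Maxwell case. In the acoustic case it is an incompressible flow with friction.
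\end{remark}

Next we ask when the usual parabolic model is correct. Dropping $\pl_tE$ leads to $\pl_tH+LH=0$, where $L$ is the self-adjoint operator of the closed form
\begin{equation}\label{form}
q(H)=\int_\Omega a^{-1}|D^*H|^2dx,\qquad \mathcal Q=\{H\in\mathrm{Dom}\,D^*:\ D^*H=0\text{ on }G\}.
\end{equation}
We extend $e^{-tL}$ by zero on $\mathcal Q^\perp$. For $k=1$ this is the eddy current equation, and for $k=d-1$ it is the pressure equation given by Darcy's law.

\begin{theorem}\label{main2}
Let $k=1$ or $k=d-1$, and put $\tilde T(t)U_0=(P_NE_0,e^{-tL}H_0)$. The following are equivalent.
\begin{itemize}
\item[(i)] $\|T(t)-\tilde T(t)\|\to0$ as $t\to\infty$.
\item[(ii)] For $t\geq1$ we have $\|T(t)-\tilde T(t)\|\leq Ct^{-1/2}$, and for data supported in $Q$,
$$\|T(t)U_0-\tilde T(t)U_0\|\leq Ct^{-d/4-1/2}\|U_0\|.$$
\item[(iii)] If $k=1$, the set $\Omega$ has exactly one unbounded component. If $k=d-1$, the set $G$ has no unbounded component.
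\end{itemize}
\end{theorem}

Both theorems rest on a result for all degrees. For $\theta\in\Theta=[-\pi,\pi]^d$, consider the closed $k$-forms with $E(x+n)=e^{i\theta\cdot n}E(x)$ for $n\in\Z^d$. Let $\sigma(\theta)$ be the largest number in $[0,1]$ such that, for all of them, $\|E\|_{L^2(\Omega\cap Q)}$ is at least $\sigma(\theta)$ times the $L^2(Q)$ distance from $E$ to those which vanish on $\Omega$. This function does not involve $a$. It changes only by bounded factors if $\Omega$ is deformed by a diffeomorphism commuting with $\Z^d$. We also introduce the condition
\begin{equation}\tag{I}
\text{every periodic closed $k$-form which vanishes on $\Omega$ has mean zero.}
\end{equation}
It says that the restriction $H^k(\T^d;\R)\to H^k(\Omega/\Z^d;\R)$ is injective, where $\T^d=\R^d/\Z^d$. Let $\A$ be the generator of $T(t)$.

\begin{theorem}\label{main3}
Let $0\leq k\leq d-1$ and $t\geq1$.
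\begin{itemize}
\item[(a)] There are constants $c,C>0$ such that
$$c\,t^{-d/2}+c\,\big|\{\theta\in\Theta:\sigma(\theta)^2\leq c/t\}\big|\leq m(t)^2\leq Ct^{-d/2}+C\int_\Theta e^{-ct\sigma(\theta)^2}d\theta .$$
\item[(b)] If {\rm (I)} holds, then $\|\A T(t)(1-\A)^{-1}\|\leq Ct^{-1}$. Otherwise $\|\A T(t)(1-\A)^{-1}\|\asymp t^{-1/2}$.
\end{itemize}
\end{theorem}

The first case of (b) is the behavior of a heat semigroup. In the second case some long waves oscillate many times before they are damped. Condition (I) always holds for $k=0$. For $k=1$ it holds if and only if the lattices of the components of $\Omega$ together span $\R^d$. For $k=d-1$ it holds if and only if $G$ has no unbounded component. In Section \ref{sec:app} we give examples, and we show that for $k=2$ and $d\geq5$ the decay can be slower than any prescribed power (Theorem \ref{slow}).

We now compare with earlier work. The rate $t^{-d/4}$ for the scalar equation is due to Matsumura \cite{Ma}, and the abstract diffusion phenomenon was developed in \cite{Ch-Ha}, \cite{Ni} and \cite{Ra-To-Yo}. Nishiyama \cite{Ni} also treated damping which vanishes on a compact set under geometric control, and Joly and Royer \cite{Jo-Ro} treated asymptotically periodic media. Kr\'ol, Latushkin and Tomilov \cite{Kr-La-To} allow degenerate damping in an abstract setting. They take resolvent bounds as hypotheses and apply their theory to the scalar equation. Theorem \ref{main3} shows that for systems the low frequency bound is not a consequence of geometric control.

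For systems with constant damping, the rate $t^{-d/4}$ and the parabolic limit are classical \cite{Sh-Ka}, \cite{Hs-Li}, \cite{Bi-Ha-Na}. Localized damping has been studied in one dimension \cite{Cr-De-Zu} and, for Maxwell's system, in bounded domains, for instance in \cite{Ph}. It is known in physics that the connectivity of periodic metal networks determines their low frequency modes \cite{Sh-Sh-Fa}, \cite{Chen}. Topological conditions also appear in the homogenization of perfect conductors \cite{Sc-Ur}. The idea that twisted cohomology governs the decay of heat flows on forms is that of Novikov and Shubin, see \cite{Gr-Sh}. To our knowledge, the consequences for the large time behavior of damped waves are new. We do not treat non-periodic sets, or sets without geometric control.

\section{The damped wave system}\label{sec:setting}
We write $A\lesssim B$ if $A\leq CB$ with $C$ independent of $t$, $\tau$, $\theta$ and the functions involved. Inner products are linear in the first variable. The symbol $\|\cdot\|_\Omega$ denotes the $L^2$ norm on $\Omega$, or on $\Omega/\Z^d$ for periodic forms.

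The operator $\A(E,H)=(D^*H-aE,-DE)$ on $\mathrm{Dom}\,D\times\mathrm{Dom}\,D^*$ is a bounded dissipative perturbation of a skew-adjoint operator. So $T(t)$ is a contraction semigroup, and
$$\mathrm{Re}\ip{\A U}{U}=-\|a^{1/2}E\|^2,\qquad \A^*=J\A J,\quad J(E,H)=(E,-H).$$
It follows that $K=\ker\A=\ker\A^*$, and $K$ reduces $T(t)$. We use two known results on a contraction semigroup $e^{t\mathcal B}$ in a Hilbert space.

\begin{proposition}[{\cite[Theorem 1.3]{We}}]\label{wei}
If $\|(i\tau-\mathcal B)U\|\geq\gamma\|U\|$ for all real $\tau$ and all $U\in\mathrm{Dom}\,\mathcal B$, then $\|e^{t\mathcal B}\|\leq e^{-\gamma t+\pi/2}$.
\end{proposition}

\begin{proposition}[{\cite[Theorem 1.5 and the comment after it]{Ba-Ch-To}}]\label{bct}
Let $\alpha\geq1$. Suppose that $i\tau-\mathcal B$ is invertible and $\|(i\tau-\mathcal B)^{-1}\|\lesssim1+|\tau|^{-\alpha}$ for all real $\tau\neq0$. Then $\|e^{t\mathcal B}\mathcal B(1-\mathcal B)^{-1}\|\lesssim(1+t)^{-1/\alpha}$.
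\end{proposition}

The Bloch transform $U_\theta(x)=\sum_nU(x+n)e^{-i\theta\cdot(x+n)}$ identifies $L^2(\R^d)$ with $L^2(\Theta;L^2(\T^d))$. It replaces $D$ by $D_\theta=D+i\theta\wedge$. We write $\A_\theta$, $T_\theta(t)$, $K_\theta$, $N_\theta$, $P_\theta$, $\Pi_\theta$, $M_\theta$ for the corresponding objects on $\T^d$. If $\supp\,U\subset Q$, then $U_\theta=e^{-i\theta\cdot x}U$ on $Q$, and in particular $\|U_\theta\|=\|U\|$.

On the $n$-th Fourier mode, $D_\theta$ acts as $i(2\pi n+\theta)\wedge$. We have $|2\pi n+\theta|\geq|\theta|$ for all $n$, and $|2\pi n+\theta|\geq\pi$ for $n\neq0$. Hence for $\theta\neq0$ every $D_\theta$-closed form is $D_\theta$-exact, and
\begin{equation}\label{gap}
\|D_\theta w\|\geq|\theta|\|w\|\quad(w\perp\ker D_\theta),\qquad
\|D^*_\theta w\|\geq|\theta|\|w\|\quad(w\perp\ker D^*_\theta).
\end{equation}
For $\theta=0$ these bounds hold with $2\pi$ in place of $|\theta|$. Let $Z_\theta$ be the kernel of $D_\theta$ on $k$-forms, and write $E^\perp=E-\Pi_\theta E$. The number $\sigma(\theta)$ is the best constant in $[0,1]$ in
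\begin{equation}\label{sigma}
\sigma(\theta)\,\dist(E,N_\theta)\leq\|E\|_\Omega\qquad(E\in Z_\theta).
\end{equation}

We need an extension operator. Pull a form on $\Omega$ back by the reflection in a periodic collar of $\pl\Omega$, and multiply by a cut-off function equal to one near $\overline\Omega$. The tangential traces on the two sides of $\pl\Omega$ agree, so this operator is bounded for the graph norm of $D$. It commutes with $\Z^d$. After conjugation by $e^{i\theta\cdot x}$ it gives an extension operator $\E_\theta$ from $\Omega/\Z^d$ to $\T^d$ with
\begin{equation}\label{ext}
\|D_\theta\E_\theta\varphi\|\lesssim\|\varphi\|_\Omega+\|D_\theta\varphi\|_\Omega .
\end{equation}

\begin{lemma}\label{compact}
For $\theta\in\Theta$ and $E\in Z_\theta$ we have $\dist(E,N_\theta)\lesssim\|E\|_\Omega+\|E\|_{H^{-1}}$. Moreover $\sigma(\theta)>0$.
\end{lemma}
\begin{proof}
By Fourier series, $E=e+D_\theta\varphi$ with $e$ constant and $|e|+\|\varphi\|\lesssim\|E\|_{H^{-1}}$. The form $D_\theta(\varphi-\E_\theta\varphi)$ lies in $N_\theta$, and it differs from $E$ by $e+D_\theta\E_\theta\varphi$. So the bound follows from (\ref{ext}).

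If $\sigma(\theta)=0$, there are unit vectors $E_j\in Z_\theta\ominus N_\theta$ with $\|E_j\|_\Omega\to0$. Every weak limit point vanishes on $\Omega$, hence is zero. Thus $E_j\to0$ in $H^{-1}$, which contradicts the bound.
\end{proof}

For a $(k-1)$-form $\varphi$ on $\Omega/\Z^d$, let $\varrho(\varphi)$ be its $L^2$ distance to the $D_\theta$-closed forms on $\Omega/\Z^d$. Let $s(\theta)$ be the best constant in $[0,1]$ in the inequality $s(\theta)\varrho(\varphi)\leq\|D_\theta\varphi\|_\Omega$. This is the gap at zero of the twisted de Rham complex of $\Omega$, whose distribution in $\theta$ underlies the Novikov--Shubin invariant of $\Omega$ in this degree.

\begin{lemma}\label{compare}
Let $k\geq1$ and $\theta\neq0$.
\begin{itemize}
\item[(i)] $s(\theta)\lesssim\sigma(\theta)\lesssim s(\theta)/|\theta|$.
\item[(ii)] $\sigma(\theta)$ does not change if $(k,\Omega)$ is replaced by $(d-k,G)$.
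\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $E=D_\theta\varphi$, and choose a form $z$, closed on $\Omega$, with $\|\varphi-z\|_\Omega=\varrho(\varphi)$. Then $E-D_\theta\E_\theta(\varphi-z)\in N_\theta$. By (\ref{ext}),
$$\dist(E,N_\theta)\lesssim\varrho(\varphi)+\|E\|_\Omega ,$$
which gives the first inequality. Conversely, any element of $N_\theta$ is $D_\theta\psi$ with $\psi$ closed on $\Omega$. By (\ref{gap}),
$$\|D_\theta(\varphi-\psi)\|\geq|\theta|\,\dist(\varphi-\psi,\ker D_\theta)\geq|\theta|\varrho(\varphi).$$
Since every $\varphi$ on $\Omega/\Z^d$ can be extended, the second inequality follows.

(ii) Let $\mathcal X$ be the space of $k$-forms vanishing on $\Omega$. By (\ref{sigma}), $\sigma(\theta)$ is the sine of the Friedrichs angle between $Z_\theta$ and $\mathcal X$. Two closed subspaces have the same Friedrichs angle as their orthogonal complements \cite{De}. The Hodge star maps $Z_\theta^\perp=\ker D_\theta^*$ onto the $D_\theta$-closed $(d-k)$-forms, and it maps $\mathcal X^\perp$ onto the forms vanishing on $G$.
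\end{proof}

Geometric control was not used in these two lemmas.

\section{Resolvent estimate}
Let $\tau\in\R$ and $F=(i\tau-\A_\theta)U$, that is,
\begin{equation}\label{stat}
i\tau E+aE-D_\theta^*H=F_1,\qquad i\tau H+D_\theta E=F_2 .
\end{equation}
Put $\eta=\|a^{1/2}E\|$, so that $\eta\asymp\|E\|_\Omega$. We have
$$\ip{F_1}{E}+\ip{H}{F_2}=\eta^2+i\tau(\|E\|^2-\|H\|^2).$$
Taking real and imaginary parts gives
\begin{equation}\label{energy}
\eta^2\leq\|F\|\|U\|,\qquad |\tau|\,\big|\|E\|^2-\|H\|^2\big|\leq\|F\|\|U\|.
\end{equation}
Since $\A_\theta^*=J\A_\theta J$, an a priori bound for (\ref{stat}) with $\pm\tau$ also gives the existence of the inverse.

Geometric control enters only through the following standard estimate, which is proved in the Appendix. Here $|D_\theta|$ is the Fourier multiplier $|2\pi n+\theta|$.

\begin{lemma}\label{obs}
For $\theta\in\Theta$, $\tau\geq0$ and $w\in H^1(\T^d)$, we have $\|w\|\lesssim\|w\|_\Omega+\|(|D_\theta|-\tau)w\|$.
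\end{lemma}

\begin{lemma}\label{res1}
For $\tau\neq0$ we have $\|(i\tau-\A_\theta)^{-1}\|\lesssim1+\tau^{-2}$.
\end{lemma}
\begin{proof}
Put $\Psi=(F_1-aE,F_2)$, so that $\|\Psi\|\lesssim\|F\|+\eta$. Applying $\Pi_\theta$ to the first equation gives $|\tau|\|\Pi_\theta E\|\leq\|\Psi\|$. Eliminating $H$ gives
$$(|D_\theta|^2-\tau^2)E^\perp=i\tau\Psi_1^\perp+D_\theta^*\Psi_2 ,$$
and so $\|(|D_\theta|-|\tau|)E^\perp\|\leq2\|\Psi\|$. Lemma \ref{obs}, applied to the coefficients of $E^\perp$, yields $\|E^\perp\|\lesssim\eta+\|\Pi_\theta E\|+\|\Psi\|$. Therefore $\|E\|\lesssim(1+|\tau|^{-1})(\|F\|+\eta)$. By (\ref{energy}),
$$\|U\|^2\lesssim(1+\tau^{-2})(\|F\|^2+\|F\|\|U\|),$$
and the bound follows.
\end{proof}

\begin{lemma}\label{res2}
For $\theta\neq0$ and $\tau\neq0$ we have $\|(i\tau-\A_\theta)^{-1}\|\lesssim|\theta|^{-2}+|\tau|^{-1}$.
\end{lemma}
\begin{proof}
On $K_\theta$ the resolvent is $(i\tau)^{-1}$, so we may assume $U\perp K_\theta$. By Lemma \ref{res1} we may also assume $|\tau|\leq|\theta|/2$. Then (\ref{gap}) and the first equation give
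\begin{equation}\label{H}
\|H\|\leq\tfrac12\|E\|+C|\theta|^{-1}(\eta+\|F\|).
\end{equation}
Together with (\ref{energy}), this implies
$$\|U\|^2\lesssim(|\theta|^{-2}+|\tau|^{-1})\|F\|\|U\|+|\theta|^{-2}\|F\|^2,$$
which proves the lemma.
\end{proof}

The next estimate identifies the rate of relaxation in each fiber.

\begin{proposition}\label{fiber}
Let $\theta\neq0$ and $\gamma(\theta)=\min(\sigma(\theta),|\theta|)^2$. Then $\|T_\theta(t)-P_\theta\|\lesssim e^{-c\gamma(\theta)t}$.
\end{proposition}
\begin{proof}
Write $\sigma=\sigma(\theta)$ and $\gamma=\gamma(\theta)$. By Proposition \ref{wei} it suffices to prove $\|U\|\lesssim\gamma^{-1}\|F\|$ for $U\perp K_\theta$ and all real $\tau$. For $|\tau|\geq\gamma/2$ this is Lemma \ref{res2}.

Let $|\tau|<\gamma/2$. Since $\gamma\leq\sigma|\theta|\leq|\theta|$, inequality (\ref{H}) holds. We have $\Pi_\theta E\perp N_\theta$, so (\ref{gap}) and (\ref{sigma}) give
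$$|\theta|\|E^\perp\|\leq\|F\|+|\tau|\|H\|,\qquad \sigma\|\Pi_\theta E\|\leq C\eta+\|E^\perp\|.$$
Hence
$$\|E\|\leq\frac{C\eta}{\sigma}+\frac{2\|E^\perp\|}{\sigma}\leq\frac{C\eta}{\sigma}+\frac{2\|F\|}{\sigma|\theta|}+\|H\|.$$
Inserting (\ref{H}), we obtain $\|U\|\lesssim\gamma^{-1/2}\eta+\gamma^{-1}\|F\|$. We conclude by (\ref{energy}).
\end{proof}

\begin{proposition}\label{res3}
Under {\rm (I)}, we have $\|(i\tau-\A_\theta)^{-1}\|\lesssim1+|\tau|^{-1}$ for $\theta\neq0$ and $\tau\neq0$.
\end{proposition}
\begin{proof}
Denote by $\bar E$ the mean of a periodic form. By (I) and $\sigma(0)>0$,
\begin{equation}\label{mean}
|\bar E|\leq\dist(\Pi_0E,N_0)\lesssim\|\Pi_0E\|_\Omega\lesssim\|E\|_\Omega+\|DE\|.
\end{equation}
Suppose that the proposition fails. By Lemma \ref{res1} there is a sequence of solutions of (\ref{stat}) with $\|U\|=1$, $\tau\to0$ and $\|F\|=o(|\tau|)$. Lemma \ref{res2} forces $|\theta|^2=o(|\tau|)$, and (\ref{energy}) gives $\eta^2=o(|\tau|)$.

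The second equation gives $\|D_\theta E\|=O(|\tau|)$. So (\ref{mean}) yields $|\bar E|\lesssim\eta+|\tau|+|\theta|=o(|\tau|^{1/2})$. The mean of the second equation then gives
$$|\tau||\bar H|\leq|\theta||\bar E|+\|F\|=o(|\tau|).$$
The same equation shows that the component of $H$ in $\ker D_\theta^*$ tends to zero. The first equation gives $D_\theta^*H\to0$, so the non-constant Fourier modes of the other component tend to zero as well. Thus $H\to0$. By (\ref{energy}) also $E\to0$, which contradicts $\|U\|=1$.
\end{proof}

\section{Energy decay}
In this section we prove Theorem \ref{main3}. The upper bound in (a) follows by integrating the square of the estimate of Proposition \ref{fiber} over $\Theta$. The upper bounds in (b) follow from Proposition \ref{bct}, with $\alpha=1$ by Proposition \ref{res3} and with $\alpha=2$ by Lemma \ref{res1}.

For the lower bounds we first describe long waves. We have $\A_\theta=\A_0+V_\theta$, where $V_\theta$ is skew-adjoint and $\|V_\theta\|\leq|\theta|$. Let $B_\theta=P_0V_\theta P_0$, a skew-adjoint operator on $K_0$.

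\begin{lemma}\label{long}
For $W\in K_0$ we have $\|T_\theta(t)W-e^{tB_\theta}W\|\lesssim(|\theta|+t|\theta|^2)\|W\|$. Moreover there is $\tilde W\in\mathrm{Dom}\,\A_\theta$ with $\|\tilde W\|\lesssim\|W\|$ and $\|\A_\theta\tilde W-B_\theta W\|\lesssim|\theta|^2\|W\|$.
\end{lemma}
\begin{proof}
Consider (\ref{stat}) with $\theta=0$, $\tau=0$ and $U\perp K_0$. Then $\|H\|\lesssim\eta+\|F\|$, $\|E^\perp\|\lesssim\|F\|$ and $\sigma(0)\|\Pi_0E\|\lesssim\eta+\|E^\perp\|$. By (\ref{energy}), $\A_0$ is therefore invertible on $K_0^\perp$.

Put $\Phi=-\A_0^{-1}(1-P_0)V_\theta$ on $K_0$. Then $\|\Phi\|\lesssim|\theta|$ and $\A_\theta(1+\Phi)=B_\theta+V_\theta\Phi$. So we may take $\tilde W=(1+\Phi)W$. The function $f(t)=(1+\Phi)e^{tB_\theta}W$ satisfies $\|f'-\A_\theta f\|\lesssim|\theta|^2\|W\|$, and Duhamel's formula gives the first estimate.
\end{proof}

\begin{proof}[Proof of the lower bound in (b)]
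If (I) fails, there is $E\in N_0$ with mean $e\neq0$. Put $W=(E,0)$. Pairing $V_\theta W$ with $(0,h)$ for constant $h$ shows that $\|B_\theta W\|\geq|\theta\wedge e|$. Since $k<d$, this is $\gtrsim|\theta|$ on an open cone.

Take $\theta$ in this cone with $\varepsilon t^{-1/2}<|\theta|<2\varepsilon t^{-1/2}$, where $\varepsilon$ is small and fixed. By Lemma \ref{long},
$$\|T_\theta(t)\A_\theta\tilde W\|\geq\tfrac12\|B_\theta W\|-C|\theta|^2\gtrsim t^{-1/2},\qquad\|(1-\A_\theta)\tilde W\|\lesssim1 .$$
These $\theta$ form a set of positive measure, so the bound follows.
\end{proof}

\begin{proof}[Proof of the lower bound in (a)]
We first show $m(t)^2\gtrsim t^{-d/2}$. Take the datum $U=(0,1_Qh)$ with $h=dx_1\wedge\dots\wedge dx_{k+1}$. Then $U_\theta=(0,h)+O(|\theta|)$ and $(1-P_\theta)(0,h)=(0,h_\theta)$, where $h_\theta$ is the projection of $h$ onto the constant forms divisible by $\theta$. We have $|h_\theta|\geq|\theta_1|/|\theta|$ and $(0,h_\theta)\in K_0$. Lemma \ref{long} gives
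$$\|(T_\theta(t)-P_\theta)U_\theta\|\geq|\theta_1|/|\theta|-C(|\theta|+t|\theta|^2).$$
We integrate the square over $\{|\theta_1|\geq|\theta|/2,\ |\theta|\leq\varepsilon t^{-1/2}\}$ to obtain the claim.

Next let $\sigma(\theta)^2\leq\varepsilon/t$ and $|\theta|\geq t^{-1/2}$. The bottom of the spectrum of $M_\theta$ on $Z_\theta\ominus N_\theta$ is comparable to $\sigma(\theta)^2$. So there is a unit vector $E$ in this space with
$$\|M_\theta E\|\lesssim\varepsilon/t,\qquad\|E\|_\Omega\lesssim(\varepsilon/t)^{1/2}.$$
By (\ref{gap}) we can write $(aE)^\perp=D_\theta^*g$ with $g\perp\ker D_\theta^*$ and $\|g\|\lesssim1$. The vector $W=(E,-g)$ is orthogonal to $K_\theta$, and $\A_\theta^*W=(-M_\theta E,0)$. Hence for every $k$-form $f$ on $\T^d$,
\begin{equation}\label{persist}
\big|\ip{(T_\theta(t)-P_\theta)(f,0)}{W}-\ip{f}{E}\big|\lesssim\varepsilon\|f\|.
\end{equation}

For small $\varepsilon$, Lemma \ref{compact} gives $\|E\|_{H^{-1}}\gtrsim1$. Thus there are $n_0$ and $c_0>0$, independent of $\theta$, $t$ and $\varepsilon$, such that $E$ has a Fourier coefficient with $|n|\leq n_0$ and modulus at least $2c_0$. Let $\mathcal F$ be the finite set of forms $1_Qe^{i(2\pi n+\theta')\cdot x}dx_I$, where $|n|\leq n_0$ and $\theta'$ runs over a $c_0/\sqrt d$-net in $\Theta$. Then $|\ip{f_\theta}{E}|\geq c_0$ for some $f\in\mathcal F$. We fix $\varepsilon$ small compared with $c_0$. By (\ref{persist}),
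$$\sum_{f\in\mathcal F}\|(T_\theta(t)-P_\theta)(f_\theta,0)\|^2\gtrsim1 .$$
Integration gives $m(t)^2\gtrsim|\{\sigma^2\leq\varepsilon/t\}|-Ct^{-d/2}$. Combined with the first claim, this proves the lower bound.
\end{proof}

\section{Proof of Theorem \ref{main}}
By Lemma \ref{compare} (ii), the function $\sigma$ for $k=d-1$ is the function for $k=1$ and the set $G$. So it suffices to compute $\sigma$ for $k=1$, without using geometric control.

The quotient $\Omega/\Z^d$ has finitely many components $\omega_j$. Let $\Lambda_j$ be the lattice of a component $X_j$ of $\Omega$ lying over $\omega_j$, and let $r_j$ be its rank. The set
$$\Lambda_j^\perp=\{\theta\in\R^d:\theta\cdot n\in2\pi\Z\text{ for all }n\in\Lambda_j\}$$
is a locally finite union of parallel affine subspaces of codimension $r_j$. Put $\delta_j(\theta)=\dist(\theta,\Lambda_j^\perp)$. Let $\delta(\theta)$ be the minimum of $1$ and of the $\delta_j(\theta)$ with $r_j\geq1$.

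\begin{lemma}\label{rank}
If $\delta(\theta)>0$, then $s(\theta)\asymp\delta(\theta)$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a function on $\omega_j$, and put $u=e^{i\theta\cdot x}\varphi$ on $X_j$. Fix a basis $(n_i)$ of $\Lambda_j$. Fix also a bounded connected Lipschitz domain $X'\subset X_j$ which projects onto $\omega_j$ and contains a ball $b$ together with all $b+n_i$. Poincar\'e's inequality gives a constant $u_*$ with $\|u-u_*\|_{L^2(X')}\lesssim\|D_\theta\varphi\|_{\omega_j}$.

If $r_j=0$, then $u_*e^{-i\theta\cdot x}$ defines a $D_\theta$-closed function on $\omega_j$, and we are done with this component. If $r_j\geq1$, we compare $u$ on $b$ and on $b+n_i$, and find
$$\delta_j(\theta)|u_*|\lesssim\max_i|e^{i\theta\cdot n_i}-1||u_*|\lesssim\|D_\theta\varphi\|_{\omega_j}.$$
Hence $\delta_j(\theta)\|\varphi\|_{\omega_j}\lesssim\|D_\theta\varphi\|_{\omega_j}$. This proves $s\gtrsim\delta$.

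Conversely, let $r_j\geq1$ and let $\theta_0\in\Lambda_j^\perp$ be a nearest point to $\theta$. The function $e^{-i\theta_0\cdot x}$ on $X_j$ descends to a function $\varphi$ on $\omega_j$, and $|D_\theta\varphi|=\delta_j(\theta)|\varphi|$. There is no non-zero $D_\theta$-closed function on $\omega_j$, so $\varrho(\varphi)=\|\varphi\|_{\omega_j}$. Thus $s\leq\delta_j$.
\end{proof}

With Lemma \ref{compare} (i) we obtain, for almost every $\theta$,
\begin{equation}\label{sandwich}
\delta(\theta)\lesssim\sigma(\theta)\lesssim\delta(\theta)/|\theta|.
\end{equation}
The first inequality gives $\int_\Theta e^{-ct\sigma^2}d\theta\lesssim t^{-r/2}$. If $r<d$, choose $j$ with $r_j=r$. The part of $\Lambda_j^\perp\cap\Theta$ where $|\theta|\geq1$ has positive $(d-r)$-dimensional measure. So the second inequality gives $|\{\sigma\leq\varepsilon\}|\gtrsim\varepsilon^r$ for small $\varepsilon$. Theorem \ref{main3} (a) now shows that $m(t)\asymp t^{-r/4}$ in all cases.

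It remains to find the profile for $r<d$. Put $\hat T(t)U_0=(e^{-tM}\Pi E_0,H_\infty)$. Fix $\kappa>0$, and consider first data whose Bloch transform is supported in $|\theta|\geq\kappa$. In this step the constants may depend on $\kappa$. Let $R=(1-\A)^{-1}$. By Lemma \ref{res2} and Proposition \ref{bct},
$$\|T(t)\A RU_0\|\lesssim(1+t)^{-1}\|U_0\|.$$
Take $\|U_0\|=1$. Since $R=1+\A R$, we may replace the solution by $U(t)=T(t)RU_0$, with an error $O(1/t)$.

We then have $\|U'\|\lesssim(1+t)^{-1}$ and $\|a^{1/2}E\|^2=-\mathrm{Re}\ip{U'}{U}\lesssim(1+t)^{-1}$. By (\ref{gap}) and the equation,
$$\|H-H_\infty\|\lesssim\|E'+aE\|\lesssim(1+t)^{-1/2},\qquad\|(1-\Pi)E\|\lesssim\|H'\|\lesssim(1+t)^{-1}.$$
The closed part satisfies
$$(\Pi E)'=-M\Pi E-\Pi a(1-\Pi)E,\qquad\Pi E(0)=\Pi E_0-\Pi aE(0).$$
Moreover $\|e^{-tM}\Pi a^{1/2}\|^2=\|Me^{-2tM}\|\lesssim(1+t)^{-1}$. Duhamel's formula gives
$$\|\Pi E(t)-e^{-tM}\Pi E_0\|\lesssim(1+t)^{-1/2}\log(2+t).$$
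Consequently, for almost every $\theta$ with $|\theta|\geq\kappa$, we have $\|T_\theta(t)-\hat T_\theta(t)\|\leq\epsilon_\kappa(t)$, where $\epsilon_\kappa(t)\to0$.

Both $T_\theta$ and $\hat T_\theta$ are the identity on $K_\theta$, and both are $O(e^{-c\gamma(\theta)t})$ on $K_\theta^\perp$. Since both have the semigroup property,
\begin{equation}\label{factor}
T(2t)-\hat T(2t)=T(t)(T(t)-\hat T(t))+(T(t)-\hat T(t))\hat T(t).
\end{equation}
So the norm of $T_\theta(2t)-\hat T_\theta(2t)$ is $O(\epsilon_\kappa(t)e^{-c\gamma t})$ for $|\theta|\geq\kappa$, and $O(e^{-c\gamma t})$ for all $\theta$. By (\ref{sandwich}),
$$\int_{|\theta|<\kappa}e^{-c\gamma(\theta)t}d\theta\leq C\kappa^{d-r}t^{-r/2}+O(t^{-(r+1)/2}),$$
with $C$ independent of $\kappa$. We integrate over $\Theta$, let $t\to\infty$, and then let $\kappa\to0$. This proves Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{main2}}
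We show that each of the three statements is equivalent to the inequality
\begin{equation}\label{P}
\dist(E,N)\lesssim\|E\|_\Omega+\|DE\|\qquad(E\in\mathrm{Dom}\,D).
\end{equation}
The first step works in every degree.

\begin{proposition}\label{abstract}
For $0\leq k\leq d-1$, statements {\rm (i)} and {\rm (ii)} are both equivalent to {\rm (\ref{P})}. They imply {\rm (I)}.
\end{proposition}
\begin{proof}
Suppose that (\ref{P}) fails. Then there are unit vectors $U_j=(E_j,0)$ with $E_j\perp N$ and $\A U_j\to0$. For fixed $t$ we have $T(t)U_j-U_j\to0$, while $\tilde T(t)U_j=0$. So $\|T(t)-\tilde T(t)\|\geq1$, and (i) fails.

Now assume (\ref{P}). The space $N\times\{0\}$ reduces both semigroups, and they agree on it. So we work with $E\perp N$. For the equation $(i\tau-\A)U=F$, inequality (\ref{P}) gives $\|E\|\lesssim\eta+\|F\|+|\tau|\|H\|$. With (\ref{energy}) this yields $\|U\|\lesssim|\tau|^{-1}\|F\|$ for small $\tau$. By Lemma \ref{res1} and Proposition \ref{bct},
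$$\|T(t)\A R\|\lesssim(1+t)^{-1},\qquad R=(1-\A)^{-1}.$$
In particular (I) holds, by Theorem \ref{main3} (b).

Let $\|U_0\|=1$. We have $R^2U_0=U_0+\A V$ with $V=R(1+R)U_0$. So we may replace the solution by $U(t)=T(t)R^2U_0$, with an error $O(1/t)$. Then $\|U'\|\lesssim(1+t)^{-1}$ and $\|U''\|\lesssim(1+t)^{-2}$. We apply the dissipation identity to $U$ and to $U'$, and use $DE=-H'$ and (\ref{P}). This gives
\begin{equation}\label{Esmall}
\|E\|\lesssim(1+t)^{-1/2},\qquad\|E'\|+\|E''\|\lesssim(1+t)^{-3/2}.
\end{equation}

By (\ref{P}), the self-adjoint operator $Y=a+D^*D$ is invertible on $N^\perp$, and $\Gamma=DY^{-1}$ is bounded there. Put $w=Y^{-1}E'$ and $\tilde H=H-\Gamma E'$. Then
$$D^*\tilde H=(E'+aE)-(E'-aw)=a(E+w).$$
Hence $\tilde H\in\mathcal Q$, and for every $g\in\mathcal Q$,
$$q(\tilde H,g)=\ip{D(E+w)}{g}=\ip{-\tilde H'+\Gamma(E'-E'')}{g}.$$
It follows that
$$\tilde H(t)=e^{-tL}\tilde H(0)+\int_0^te^{-(t-s)L}\,\Gamma(E'-E'')(s)\,ds .$$
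By (\ref{form}) we have $\|D^*e^{-tL}\|\lesssim t^{-1/2}$. Taking adjoints, we get $\|e^{-tL}Df\|\lesssim t^{-1/2}\|f\|$, and so $\|e^{-tL}\Gamma\|\lesssim(1+t)^{-1/2}$. By (\ref{Esmall}) the integral is $O(t^{-1/2})$. Also $\tilde H(0)=H_0-DV_1-\Gamma E'(0)$, where $V_1$ is the first component of $V$. Therefore $e^{-tL}\tilde H(0)=e^{-tL}H_0+O(t^{-1/2})$. Together with (\ref{Esmall}), this proves the first estimate in (ii).

For the second estimate, note that (\ref{P}) holds uniformly in almost every fiber, so $\sigma\gtrsim1$ almost everywhere. Both $T_\theta$ and $\tilde T_\theta$ are the identity on $K_\theta$. By Proposition \ref{fiber} and (\ref{gap}), both are $O(e^{-c|\theta|^2t})$ on $K_\theta^\perp$. The identity (\ref{factor}), with $\tilde T$ in place of $\hat T$, gives
$$\|T_\theta(t)-\tilde T_\theta(t)\|\lesssim t^{-1/2}e^{-c|\theta|^2t}.$$
We integrate the square over $\Theta$ and obtain (ii), which implies (i).
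\end{proof}

Next we verify the description of (I) given in the Introduction.

Let $k=1$. A form in $N_0$ is $e+D\varphi$ with $e$ constant and $\varphi$ periodic, where $e\cdot x+\varphi$ is locally constant on $\Omega$. Hence $e\perp\Lambda_j$ for all $j$. Conversely, if $e\perp\Lambda_j$ for all $j$, then $-e\cdot x$ on $X_j$ descends to $\omega_j$, and any smooth periodic extension $\varphi$ gives $e+D\varphi\in N_0$. So (I) holds exactly when the $\Lambda_j$ span $\R^d$.

Let $k=d-1$. Then $N_0$ consists of the periodic divergence free fields vanishing on $\Omega$. If all components of $G$ are bounded, such a field is a sum of compactly supported divergence free fields, and its mean is zero. Otherwise $G/\Z^d$ contains a closed curve which is not contractible in $\T^d$. Mollifying the unit current along this curve gives an element of $N_0$ with non-zero mean.

\begin{proof}[Proof that (\ref{P}) implies (iii)]
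For $k=d-1$ this follows from (I). Let $k=1$. By (I), $\Omega$ has an unbounded component. Recall that $\sigma\gtrsim1$ almost everywhere. If $r_j\geq1$ and $\Lambda_j\neq\Z^d$, then $\Lambda_j^\perp$ contains a non-zero point of $\Theta$, and (\ref{sandwich}) gives a contradiction. So every unbounded component is invariant under $\Z^d$.

Suppose that there are two of them, $X_1$ and $X_2$. Choose a smooth periodic function $\chi$ equal to $1$ on $X_1$ and to $0$ on the rest of $\Omega$. Then $\|D_\theta\chi\|_\Omega\lesssim|\theta|$. For $\theta\neq0$, any element of $N_\theta$ is $D_\theta\psi$ with $\psi=0$ on $X_1\cup X_2$. The function $f=\chi-\psi$ equals $1$ on $X_1$ and $0$ on $X_2$. Poincar\'e's inequality gives $1\lesssim\|f\|\lesssim\|Df\|$, and hence $\|D_\theta f\|\gtrsim1$ for small $\theta$. Thus $\sigma(\theta)\lesssim|\theta|$, again a contradiction.
\end{proof}

\begin{proof}[Proof that (iii) implies (\ref{P})]
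We prove (\ref{P}) uniformly in the fibers. Under (iii) we have $\delta\gtrsim|\theta|$. So for $|\theta|\geq\kappa$, with any fixed $\kappa>0$, the inequality follows from (\ref{gap}), (\ref{sigma}) and (\ref{sandwich}). For small $\theta$ we claim that
\begin{equation}\label{cont}
\dist(\tilde E,N_\theta)\lesssim|\theta|\|\tilde E\|\qquad(\tilde E\in N_0).
\end{equation}
Choose a smooth periodic map $\xi:\R^d\to\R^d$ such that $\xi(x)-x$ is constant near the closure of each bounded component of $G$ if $k=d-1$, and of $\Omega$ if $k=1$.

If $k=d-1$, then $e^{-i\theta\cdot\xi}\tilde E\in N_\theta$, which gives (\ref{cont}). If $k=1$, then (I) holds, so $\tilde E=D\varphi$ with $\varphi$ periodic and locally constant on $\Omega$. We normalize $\varphi$ to vanish on the unbounded component, so that $\|\varphi\|_{H^1}\lesssim\|\tilde E\|$. Then $D_\theta(e^{-i\theta\cdot\xi}\varphi)\in N_\theta$, and (\ref{cont}) follows.

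Now let $E\perp N_\theta$. Since $\sigma(0)>0$, there is $\tilde E\in N_0$ with $\|\tilde E\|\leq\|E\|$ and $\|E-\tilde E\|\lesssim\|E\|_\Omega+\|DE\|$. By (\ref{cont}),
$$\|E\|=\dist(E,N_\theta)\lesssim\|E\|_\Omega+\|D_\theta E\|+|\theta|\|E\|.$$
The last term is absorbed for small $\theta$. This completes the proof of Theorem \ref{main2}.
\end{proof}

\section{Applications}\label{sec:app}
Let $\Sigma$ be a closed periodic set which contains no straight line. By compactness, its thin neighborhoods contain no line either. So geometric control holds whenever $G$ lies in such a neighborhood. This gives the following examples in $\R^3$.

\medskip\noindent
{\bf Pipes and cables.} Let $\Sigma$ be the union of the integer translates of the helix $(s,\frac14\cos2\pi s,\frac14\sin2\pi s)$. For the acoustic system, let $G$ be a thin tube around $\Sigma$. For Maxwell's system, let $G$ be the shell between two such tubes, so that an insulated wire runs through a conductor. In both cases $r=1$ and $m(t)\asymp t^{-1/4}$. The undamped set can have arbitrarily small density, whereas $G=\emptyset$ gives $t^{-3/4}$.

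\medskip\noindent
{\bf Sheets.} Let $G$ be a thin neighborhood of the translates of the surface $10x_3=2\cos2\pi x_1+\cos2\pi x_2$. Then $r=2$ and $m(t)\asymp t^{-1/2}$ for both systems.

\medskip\noindent
{\bf Two labyrinths.} Let $G$ be a thin neighborhood of a periodic surface which contains no line and separates $\R^3$ into two connected periodic sets, such as the gyroid. Then $m(t)\asymp t^{-3/4}$ for both systems. For Maxwell's system (I) holds, but the eddy current approximation of Theorem \ref{main2} fails. For the acoustic system (I) fails, and long sound waves propagate.

\medskip
In higher degree there is no universal power of decay.

\begin{theorem}\label{slow}
Let $d\geq5$, $k=2$, and let $\ell\geq1$ be an integer. There is a smooth periodic set $\Omega$ satisfying the geometric control condition such that $m(t)\gtrsim t^{-1/(4\ell)}$ for $t\geq1$.
\end{theorem}
\begin{proof}
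Let $S$ be the complex with one vertex, two edges $x,y$, and one $2$-cell attached along $\prod_{j=0}^\ell x^jy^{c_j}x^{-j}$, where $c_j=\binom{\ell}{j}$. Since $d\geq5$, we can embed $S$ piecewise linearly in $\T^d$ so that $x$ represents $e_1\in\Z^d$ and $y$ is contractible. By general position we may assume that no simplex is parallel to $e_1$.

Each component of the preimage of $S$ in $\R^d$ stays at a bounded distance from a line parallel to $e_1$, and it meets every such line in a discrete set. So this preimage contains no line. Take thin smooth regular neighborhoods $\omega\Subset\omega'$ of $S$, and let $\Omega/\Z^d=\omega\cup(\T^d\setminus\overline{\omega'})$. Then geometric control holds.

Put $z=e^{i\theta_1}$. The twisted cellular cochain complex of $S$ is
$$\mathbf C\to\mathbf C^2\to\mathbf C,\qquad1\mapsto(z-1,0),\qquad(\alpha,\beta)\mapsto(1+z)^\ell\beta .$$
For $z\neq\pm1$ its first cohomology vanishes, so every $D_\theta$-closed $1$-form on $\omega$ is exact.

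The cochain $(0,1)$ has coboundary $(1+z)^\ell$ and period one on $y$. We transfer it to a triangulation of $\overline\omega$ by a cellular retraction, and apply the Whitney map \cite{Do} on the preimage in $\R^d$. We obtain forms $\varphi_\theta$ and $\psi_\theta$ on $\omega$, continuous in $\theta$ with values in $L^2$, such that
$$D_\theta\varphi_\theta=(1+z)^\ell\psi_\theta .$$
For $z=-1$ the closed form $e^{i\theta\cdot x}\varphi_\theta$ has period one on a lift of $y$, which is a closed loop in $\R^d$.

Average the period over small translates of this loop. This gives a functional which is bounded on $L^2$ and vanishes on exact forms. By continuity, its value on $e^{i\theta\cdot x}\varphi_\theta$ has modulus at least $1/2$ for $\theta$ near $(\pi,0,\dots,0)$. If moreover $\theta_1\neq\pi$, the functional vanishes on all closed forms, so $\varrho(\varphi_\theta)\gtrsim1$. Lemma \ref{compare} then gives $\sigma(\theta)\lesssim|\theta_1-\pi|^\ell$. Hence $|\{\sigma\leq\varepsilon\}|\gtrsim\varepsilon^{1/\ell}$, and we conclude by Theorem \ref{main3} (a).
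\end{proof}

\section{Appendix}
We prove Lemma \ref{obs} by the usual argument with semiclassical measures, see \cite[Chapter 5]{Zw} and \cite{Bu-Jo}. If the lemma fails, there are $\theta_j\in\Theta$, $\tau_j\geq0$ and unit vectors $w_j$ with
$$\|w_j\|_\Omega\to0,\qquad\|(|D_{\theta_j}|-\tau_j)w_j\|\to0 .$$
Up to an error $o(1)$, we may assume that $w_j$ contains only modes with $||2\pi n+\theta_j|-\tau_j|\leq1$.

If $\tau_j$ has a bounded subsequence, a further subsequence of $w_j$ converges to a non-zero trigonometric polynomial which vanishes on $\Omega$. This is impossible.

So $h=1/\tau_j\to0$. The self-adjoint operator $\mathcal P=h^2|D_{\theta_j}|^2-1$ satisfies $\|\mathcal Pw_j\|=o(h)$. A subsequence of $w_j$ has a semiclassical measure $\mu$, which is a probability measure on $\T^d\times S^{d-1}$. For $b\in C_0^\infty(\T^d\times\R^d)$ we have, uniformly in $\theta_j$,
$$\frac ih[\mathcal P,\mathrm{Op}_h(b)]=\mathrm{Op}_h(2\xi\cdot\pl_xb)+O(h).$$
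Testing against $w_j$ shows that $\mu$ is invariant under the geodesic flow. It vanishes on the open set $(\Omega/\Z^d)\times S^{d-1}$. By geometric control, the images of this set under the flow cover $\T^d\times S^{d-1}$. Thus $\mu=0$, a contradiction.\qed

\end{document}
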